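\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\DeclareMathOperator{\compl}{compl}

\begin{document}

\title{Wedges and Hardness in Combinatorial Refraction Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph determines a refraction billiard system in a torus. The graph is \emph{ensnaring} if every trajectory is contractible and \emph{expelling} if none is. Defant and Liu proved that the expelling graphs are the bipartite graphs, asked for a characterization of the ensnaring graphs, and made four conjectures. We prove that recognizing ensnaring graphs is coNP-hard. The proof rests on an exact criterion for a wedge of two graphs to be ensnaring. We also settle all four conjectures: the three about ensnaring graphs are false, and the one about orbit sizes is true. Finally, we extend the characterization of expelling graphs to a class of systems with mirrors.
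\end{abstract}

\maketitle

\section{Introduction}

\subsection{Toric Refraction Billiards}
In refraction billiards \cite{DDRS}, a beam of light that crosses a wall continues in the direction opposite to the reflected one. Adams, Defant, and Striker \cite{ADS} attached a system of this kind to each graph $G$ on $\{1,\ldots,n\}$. The beam lives in the space $V$ of vectors in $\RR^n$ with coordinate sum $0$, and it travels parallel to the projection of a standard basis vector. For each edge $\{a,b\}$ and each $k\in\ZZ$, it refracts at the hyperplane $\gamma_a-\gamma_b=k$. Every trajectory becomes a closed loop in the torus $V/(V\cap\ZZ^n)$.

In a \dfn{materialized graph}, each edge is declared to be a \dfn{refraction edge} or a \dfn{reflection edge}, and the hyperplanes of reflection edges are mirrors. When we say only ``graph,'' all edges are refraction edges.

\subsection{Homology}
Following Defant and Liu \cite{DL}, we call $G$ \dfn{ensnaring} if all of its loops are contractible and \dfn{expelling} if none is. They proved that a graph is expelling exactly when it is bipartite. For ensnaring graphs they found necessary conditions and sufficient conditions, and they left a full characterization open. Several of their results concern the \dfn{wedge} $G_1\vee_vG_2$, the union of two graphs whose only common vertex is $v$. They showed that a wedge of ensnaring graphs is ensnaring, as is a wedge of $K_m$ (for $m\geq3$) with a tree. When all edges are reflection edges, Seekamp \cite{Seekamp} has since studied orbit lengths under a related gluing operation. We know of no further progress on the problems posed in \cite{DL}.

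\subsection{Main Results and Outline}
Our main result, Theorem~\ref{thm:hard}, states that \emph{deciding whether a connected graph is ensnaring is coNP-hard}. So, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time test does for ensnaring graphs what bipartiteness does for expelling graphs. Unless $\mathrm{NP}=\mathrm{coNP}$, ensnaring graphs cannot even be characterized by short, efficiently checkable certificates.

Section~\ref{sec:prelim} describes trajectories as motions of beads on a circle. In Section~\ref{sec:wedge}, we determine exactly when a wedge is ensnaring (Theorem~\ref{thm:wedge}). Section~\ref{sec:expel} characterizes the expelling materialized graphs among those in which each block is balanced, has no reflection edges, or is a cycle (Theorem~\ref{thm:expel}). This contains the bipartiteness theorem of \cite{DL}.

In Section~\ref{sec:seven}, we construct a non-ensnaring graph whose wedge with itself is ensnaring, which disproves \cite[Conjecture~5.3]{DL}. The same graph is used in Section~\ref{sec:hard} to prove the main result.

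Section~\ref{sec:compl} treats complements. We disprove the parity conjecture \cite[Conjecture~8.3]{DL} but prove it beyond an explicit threshold. We also disprove the conjecture on complements of trees \cite[Conjecture~9.1]{DL} and prove the conjecture on orbit sizes \cite[Conjecture~9.2]{DL}. Section~\ref{sec:future} records what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Beads}
Let $G$ be a materialized graph with $n\geq2$ vertices, and view the vertices as \dfn{beads} on the circle $\RR/\ZZ$. One bead moves at unit speed, and the others rest at $n-1$ distinct points called \dfn{sites}. The moving bead passes through its non-neighbors. When it reaches a neighbor, the two \dfn{collide}: the first stops, and the second leaves the site. The direction of motion is reversed for a refraction edge and preserved for a reflection edge. As in \cite{ADS}, we put a \dfn{coin} on the moving vertex, so the coin walks along the edges of $G$.

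Lift the positions to continuous functions $x_v\colon\RR\to\RR$, and project $x=(x_v)$ to $V$. The projection lies on a hyperplane $\gamma_a-\gamma_b=k$ exactly when $a$ and $b$ coincide on the circle. Reflection there turns the velocity $\pm e_a$ into $\pm e_b$, and refraction turns it into $\mp e_b$. The projections of bead motions are therefore exactly the billiard trajectories, and we call $x$ itself a \dfn{trajectory}. The cyclic order of the beads, together with the moving bead and its direction, is the stone diagram of \cite{ADS,DL} up to rotation.

The set of sites never changes, and the time reversal of a trajectory is a trajectory. Hence the motion on the circle is periodic, with period bounded in terms of $n$. The \dfn{drift} of $v$ is the change in $x_v$ over a period. A trajectory is contractible if and only if all drifts are equal.

A \dfn{segment} is the restriction of a trajectory to a compact time interval. The bound on periods gives the following criterion:
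\begin{equation}\label{eq:crit}
\text{$G$ is ensnaring}\iff\text{the net changes of all $x_v-x_w$ over segments are uniformly bounded.}
\end{equation}
The \dfn{range} of $v$ on a segment or trajectory is $\sup x_v-\inf x_v$. Moving the sites by a homeomorphism of the circle does not affect how a range compares with an integer. When convenient, we take the sites to be equally spaced and measure distance in \dfn{steps}, with $n-1$ steps to a full turn.

We call $G$ \dfn{balanced} if each cycle has an even number of refraction edges. The next lemma follows the argument of \cite[Proposition~3.2]{DL}.

\begin{lemma}\label{lem:bal}
On a trajectory of a connected balanced materialized graph, each bead moves in only one direction and has nonzero drift. The ends of a refraction edge move in opposite directions.
\end{lemma}

\begin{proof}
Balance implies that the position of the coin determines the direction of motion. So every bead that ever moves has nonzero drift. Such a bead would eventually hit any neighbor that never moved. By connectivity, every bead moves.
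\end{proof}

\subsection{Pairs}\label{subsec:pairs}
Now let $G$ be a graph with $n\geq3$ vertices and complement $H$. If the moving bead never meets a non-neighbor, then three beads take turns going back and forth between two consecutive sites. We call such a trajectory \dfn{trivial}. All of its drifts are $0$.

On any other trajectory, consider the moments when the moving bead $f$ reaches a non-neighbor $r$. We call $(f,r)$ the \dfn{pair} and $f$ its \dfn{front}, and we regard the other beads as occupying a ring of $n-2$ \dfn{cells}. Suppose the pair is at site $i$ and is heading toward the bead $w$ at site $i+1$. The next such moment is given by the three cases in the proof of \cite[Proposition~8.1]{DL}:
\[
\begin{array}{l|l|l|l|c}
&\text{condition}&\text{motion}&\text{new pair}&\text{left in the cell}\\\hline
\text{\dfn{pivot}}&fw\in H&f\to i+1&(f,w)\text{ at }i+1&r\\
\text{\dfn{bounce}}&fw\notin H,\ rw\in H&f\to i+1,\ w\to i&(w,r)\text{ at }i&f\\
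\text{\dfn{flip}}&fw,rw\notin H&f\to i+1,\ w\to i,\ r\to i+1&(r,f)\text{ at }i+1&w
\end{array}
\]
The pair crosses the cell in a pivot or flip and turns around in a bounce. In each case, the cell ends up directly behind the pair. The trajectory is contractible if and only if all beads are carried the same net number of laps around the ring of cells.

Suppose $H$ is a forest with a distinguished vertex $u$. While the pair contains $u$, we call its other member the \dfn{partner}. The \dfn{mode} is $\PP$ if $u$ is the front and $\BB$ otherwise, so a flip changes the mode. Cells that hold $H$-neighbors of $u$ are \dfn{stations}, and the stretches between consecutive stations are \dfn{sides}. At a station, the pair pivots in mode $\PP$ and bounces in mode $\BB$. It keeps its mode and exchanges its partner for the bead in the station.

\section{Characterization of Ensnaring Wedges}\label{sec:wedge}

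In this section, $G=G_1\vee_vG_2$, where $G_1$ and $G_2$ are materialized graphs with at least two vertices each.

\begin{definition}
The \dfn{reach} $\rho(G_i,v)\in(0,\infty]$ is the supremum of the range of $v$ over all trajectories of $G_i$. If $G_i$ is not ensnaring, its \dfn{threshold} $\lambda(G_i,v)\in[0,\infty]$ is the infimum of the range of $v$ over its non-contractible trajectories.
\end{definition}

\begin{theorem}\label{thm:wedge}
The wedge $G_1\vee_vG_2$ is ensnaring if and only if the following holds for $(i,j)=(1,2)$ and $(i,j)=(2,1)$: either $G_i$ is ensnaring, or $\rho(G_j,v)$ is finite and $\rho(G_j,v)\leq\lambda(G_i,v)$.
\end{theorem}

The proof of \cite[Theorem~5.2]{DL} restricts an orbit of a wedge to its two parts. We also need to go in the other direction.

\begin{lemma}\label{lem:fiber}
Let $x^1$ and $x^2$ be trajectories of $G_1$ and $G_2$ with disjoint sets of sites, and let
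\[Z=\{(s_1,s_2)\in\RR^2:x^1_v(s_1)=x^2_v(s_2)\}.\]
Then $Z$ is a $1$-manifold. If we traverse a component of $Z$ and place the beads of $G_i$ at $x^i(s_i)$, we obtain a trajectory of $G$, up to speed. Every trajectory of $G$ arises in this way.
\end{lemma}

\begin{proof}
Fix a point of $Z$. By symmetry, we may assume that the position of $v$ there is not a site of $x^2$. Then $v$ is moving freely in $x^2$, so $Z$ is locally the graph of a function of $s_1$. Along this graph, the beads of $G_1$ follow $x^1$ forward or backward, and the beads of $G_2-v$ rest. This motion obeys the rules for $G$ because no edge joins $G_1-v$ to $G_2-v$.

Conversely, take a trajectory of $G$ at a moment when the moving bead is not at a site. Say that bead lies in $G_1$. Restricting to $G_1$ gives an initial state for $x^1$. Restricting to $G_2$ and declaring $v$ to be moving gives one for $x^2$. The two sets of sites are disjoint, and the component of $Z$ through $(0,0)$ yields the given trajectory.
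\end{proof}

The next proof is the parity argument from the mountain climbing problem (see \cite{GPY}).

\begin{lemma}\label{lem:lift}
Suppose $v$ has range less than $\rho(G_2,v)$ on a segment of $G_1$. Then $G$ has a segment on which the beads of $G_1$ have the same ranges and the same net displacements.
\end{lemma}

\begin{proof}
Write the given segment as $x^1|_{[a,b]}$. Choose a segment $x^2|_{[c,d]}$ of $G_2$ such that $|x_v^2(d)-x_v^2(c)|$ exceeds the given range. After rotating $x^2$, we may assume that $x^1_v([a,b])$ lies strictly between $x^2_v(c)$ and $x^2_v(d)$. We may also assume that the sites of $x^2$ avoid the sites of $x^1$ and the points $x^1_v(a)$ and $x^1_v(b)$.

The compact $1$-manifold $Z\cap([a,b]\times[c,d])$ misses the top and bottom of the rectangle. It has an odd number of boundary points on the left edge, since $x_v^2$ crosses the level $x_v^1(a)$ an odd number of times. Hence some component joins the left edge to the right edge. This component is the required segment.
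\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wedge}]
Suppose the condition fails for $(i,j)=(1,2)$. Then $G_1$ has a non-contractible trajectory on every segment of which $v$ has range less than $\rho(G_2,v)$. By Lemma~\ref{lem:lift} and \eqref{eq:crit}, $G$ is not ensnaring.

Conversely, represent a non-contractible trajectory of $G$ as in Lemma~\ref{lem:fiber}. Its drifts are not all equal on one of the two parts, say $G_1$. Then $x^1$ is non-contractible, and $s_1$ is unbounded on the component. If $x^1_v$ has nonzero drift, then $x_v^2$ is unbounded, so $\rho(G_2,v)=\infty$. Otherwise, $x_v^1$ is periodic, and $x_v^2$ takes all of its values. The maximum of $x_v^1$ occurs at a site of $x^1$. This is not a site of $x^2$, so $x_v^2$ goes beyond it. Thus $\lambda(G_1,v)<\rho(G_2,v)$.
\end{proof}

For a graph $F$ and a set $S$ of its vertices, let $F^S$ be obtained by wedging a triangle onto each vertex of $S$. The trajectories of a triangle are trivial. Their ranges are less than $1$ and can be arbitrarily close to $1$. Applying the two lemmas one triangle at a time gives the following.

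\begin{corollary}\label{cor:leash}
On a trajectory of $F^S$, every bead of the added triangles, including each bead of $S$, has range less than $1$, and the beads of $F$ move back and forth along a single trajectory of $F$. Conversely, if all beads of $S$ have range less than $1$ on a segment of $F$, then $F^S$ has a segment on which the beads of $F$ have the same ranges and net displacements.
\end{corollary}

\section{Expelling Graphs with Mirrors}\label{sec:expel}

\begin{theorem}\label{thm:expel}
Let $G$ be a materialized graph with at least two vertices in which each block is balanced, has no reflection edges, or is a cycle. Then $G$ is expelling if and only if
\begin{enumerate}
\item every unbalanced block is a cycle of even length;
\item no connected component contains two unbalanced blocks; and
\item $G$ is disconnected, or some balanced block has a refraction edge.
\end{enumerate}
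\end{theorem}

Without reflection edges, these conditions say that $G$ is bipartite.

\begin{proof}
We first consider an unbalanced cycle of length $k$, using a gap sequence like the one in \cite{ADS} for balanced cycles. The coin goes around the cycle in one direction. Let the $t$-th move go from site $p_t$ to site $p_{t+1}$, and let $d_t\in(0,1)$ be the distance from $p_t$ to $p_{t+1}$ in the positive direction. The displacement in this move is $d_t$ or $d_t-1$. Moves $t$ and $t+k$ are successive moves of one bead, and they have opposite directions. In particular $p_{t+k}=p_{t+1}$, so $(d_t)$ has period $k-1$, and $j=d_1+\cdots+d_{k-1}$ is an integer. In $2(k-1)$ successive moves of its own, each bead travels a net distance of
\[2j-(k-1).\]
Thus all drifts are equal, and they are nonzero if $k$ is even. If $k$ is odd, we may put the sites $p_t$ alternately near $0$ and near $1/2$. Each bead then oscillates over about half of the circle. If all edges are refraction edges, all beads use the same half (compare \cite[Proposition~3.3]{DL}).

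Suppose an induced subgraph has a trajectory with all drifts $0$, and suppose that for each outside vertex, its neighbors in the subgraph avoid a common open arc. Placing each outside bead in such an arc gives a contractible trajectory of $G$. We use this to show that (1) and (2) are necessary.

If (1) fails, then $G$ has an induced odd cycle of refraction edges or a block that is an unbalanced odd cycle. In the latter case, an outside vertex has at most one neighbor on the cycle. In both cases, the trajectory above extends to $G$.

Suppose (1) holds and (2) fails. Join two unbalanced blocks $C$ and $C'$ by a shortest path $v_0,\ldots,v_r$, where $r\geq0$. The union is an induced subgraph, and an outside vertex with two or more neighbors in it has all of them on the path. Put a $C$-neighbor of $v_0$ at $p_0$, put $v_i$ at $p_i$ for $1\leq i\leq r$, and put a $C'$-neighbor of $v_r$ at $p_{r+1}$. Let $v_0$ leave $p_0$. Choose these sites in a short arc so that each $v_i$ in turn reaches $p_{i+1}$ within the arc, and put the other beads of the subgraph outside the arc.

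The coin follows the path and goes around $C'$, which reverses the direction of $v_r$. The moves along the path are then undone, and a circuit of $C$ reverses the direction of $v_0$. On the second such round, both circuits are retraced in reverse time. So each bead oscillates over an arc of length less than $1$, and the path beads stay in the short arc. This trajectory extends to $G$.

Now assume (1) and (2), and consider a trajectory with the coin in a component $K$. We claim that all beads of $K$ have nonzero drift, that the drifts have opposite signs across each refraction edge of a balanced block, and that they agree on the unbalanced block if there is one. For balanced $K$, this is Lemma~\ref{lem:bal}. Otherwise, $K$ is built from an even unbalanced cycle by successively wedging on connected balanced graphs $G_2$. At each stage, the function $x_v^2$ in Lemma~\ref{lem:fiber} is monotone and surjective, so $Z$ is connected and $s_1$ takes every value. By induction $x_v^1$ is unbounded, so $s_2$ is unbounded as well. On each part, the drifts are therefore a nonzero multiple of those of $x^i$. This proves the claim.

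If (3) holds, the claim shows that the drifts are never all equal. If (3) fails, they are always all equal, because beads joined by a reflection edge never pass each other.
\end{proof}

\section{An Ensnaring Wedge of Non-Ensnaring Graphs}\label{sec:seven}

By Theorem~\ref{thm:wedge}, a wedge of two non-ensnaring graphs is ensnaring exactly when the two thresholds and the two reaches are all equal and finite. We show that this can happen. Let $Q$ be the graph on $\{a,b,u,g,q,y,z\}$ whose only \emph{non-edges} are
\[ua,\quad ub,\quad ug,\quad gq.\]

\begin{proposition}\label{prop:Q}
The graph $Q$ has the following properties.
\begin{enumerate}
\item On some non-contractible trajectory, $u$ and $g$ have range less than $1$.
\item If $g$ has range less than $1$ on a non-contractible trajectory, then $q$ has range at least $1$.
\item If $u$ has range less than $1$ on a segment, then $q$ has range at most $1$.
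\end{enumerate}
\end{proposition}

\begin{proof}
We measure in steps, so a full turn has length $6$. Put $a,u,q,y,g,z$ at sites $0,\ldots,5$, and let $b$ leave site $0$ in the positive direction. The first twenty moves, with displacements as exponents, are
\begin{gather*}
b^{+2}\ q^{-1}\ u^{+2}\ y^{-1}\ b^{+2}\ g^{-2}\ y^{+1}\ u^{-2}\ q^{+2}\ y^{-1}\\
g^{+2}\ b^{-1}\ q^{+2}\ z^{-1}\ g^{+2}\ a^{-1}\ q^{+2}\ u^{-3}\ z^{+1}\ a^{-2}.
\end{gather*}
The last move ends with $a$ hitting $b$. Exchanging $a$ and $b$ is an automorphism of $Q$, so, as in \cite[Section~6]{DL}, the moves are now retraced in reverse with these two names exchanged. This completes a period in which $b$ gains $6$ steps and $a$ loses $6$. The ranges of $u$ and $g$ are $5$ and $4$ steps. This proves (1).

For (2) and (3), we may ignore trivial trajectories and use Section~\ref{subsec:pairs}. While the pair contains $u$, there are two stations, and the other three cells hold $q,y,z$. The pair flips at these three cells, except when $\{u,g\}$ meets $q$. It then makes a \dfn{detour}: $u$ is left in the cell, the pair $\{g,q\}$ flips through the other four cells, and $u$ is picked up again. The \dfn{type} of a detour is the mode in which it starts. If it starts with the pair at site $0$ and $q$ at site $1$, the table in Section~\ref{subsec:pairs} gives the following.
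\begin{itemize}
\item In type $\PP$, the bead $u$ waits at site $1$ while $q$ moves by $-6$. The pair resumes with $u$ at site $2$.
\item In type $\BB$, the bead $u$ waits at site $0$ while $q$ moves by $+4$ and $g$ moves by $+6$. The pair resumes with $u$ at site $0$.
\end{itemize}
In both types, the pair has crossed the cell of $q$ without changing its mode or direction. By contrast, a flip at $q$ moves $q$ one step against the direction of the pair. The two stations are always visited alternately, so the partner runs through $a,b,g$ in a fixed cyclic order.

\textbf{Case 1:} There are no detours. One side $O$ contains an odd number of cells, and the other side $E$ contains an even number. Either the pair bounces at both ends of $E$ forever, or it crosses $O,E,O$ between any two consecutive bounces. Either way, each of $a,b,g$ is carried back and forth across a single side. The trajectory is contractible, and $q$ has range at most $2$ steps.

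Hence a non-contractible trajectory has a detour. If $g$ has range less than $6$ steps, that detour has type $\PP$. This proves (2). It remains to prove (3) when there are detours.

\textbf{Case 2:} The beads $y$ and $z$ lie on different sides. A crossing that contains a detour has exactly one flip, so it changes the mode. If it ends in mode $\BB$, the pair bounces, crosses the side of $q$ back and forth, and picks up $g$ in another bounce. If it ends in mode $\PP$, the pair pivots, crosses the other side back and forth, and picks up $g$ in another pivot. In both situations, the next detour has the same type and the opposite direction. Up to a global sign, the displacements of $q$ therefore repeat the pattern $\delta,+1,-1,-\delta$, where $\delta\in\{-6,4\}$. Its range is at most $6$ steps.

\textbf{Case 3:} The beads $y$ and $z$ lie on the same side. Now a crossing changes the mode exactly when it includes a flip at $q$. Up to reversing the circle, the pair repeats these six crossings:
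\[
\begin{array}{l|cccccc}
\text{direction}&+&+&+&-&+&+\\
\text{initial mode}&\PP&\PP&\PP&\BB&\BB&\PP\\
\text{event at }q&\text{detour }X&\text{none}&\text{flip}&\text{detour }Y&\text{flip}&\text{none}
\end{array}
\]
Within the side of $q$, the numbers of cells before and after $q$ have the same parity. So $X$ and $Y$ have different types. Normalize $X$ as in the list above.

If $X$ has type $\PP$, the displacements of $q$ repeat $-6,-1,-4,-1$. After $X$, the pair crosses four cells and is at site $6$ in mode $\PP$. Thus $u$ travels from site $1$ to site $7$ before $q$ moves again. By time reversal, $u$ also travels $6$ steps between the preceding flip at $q$ and the motion of $q$ in $X$. A segment as in (3) therefore sees only part or all of $(-6)$ or of $(-1,-4,-1)$.

If $X$ has type $\BB$, the displacements repeat $+4,-1,+6,-1$. After $X$, the pair crosses four cells and flips at $q$. It is then at site $5$ in mode $\PP$, so $u$ travels from site $0$ to site $6$ between $X$ and $Y$. By time reversal, $u$ also travels $6$ steps between the preceding $Y$ and $X$. A segment as in (3) therefore sees only part or all of $(-1,+4,-1)$ or of $(-1,+6,-1)$.

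In every case, $q$ has range at most $6$ steps.
\end{proof}

\begin{theorem}\label{thm:T}
The $11$-vertex graph $T=Q^{\{u,g\}}$ is not ensnaring, and $\lambda(T,q)=\rho(T,q)=1$. Consequently, the wedge of two copies of $T$ at $q$ is ensnaring.
\end{theorem}

\begin{proof}
We combine Corollary~\ref{cor:leash} with Proposition~\ref{prop:Q}. Part (1) and \eqref{eq:crit} show that $T$ is not ensnaring, and part (3) gives $\rho(T,q)\leq1$. On a non-contractible trajectory of $T$, the beads of the triangles have drift $0$, so the drifts on $Q$ are not all equal. The beads of $Q$ therefore run through whole periods of a non-contractible trajectory of $Q$, and part (2) gives $\lambda(T,q)\geq1$. Since $\lambda\leq\rho$, both equal $1$. The last assertion follows from Theorem~\ref{thm:wedge}.
\end{proof}

\section{Recognizing Ensnaring Graphs}\label{sec:hard}

\begin{theorem}\label{thm:hard}
It is coNP-hard to decide whether a connected graph is ensnaring.
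\end{theorem}

Wedging $T$ onto an ensnaring graph tests whether its reach exceeds $1$. The next lemma lets us replace $1$ by a larger integer.

\begin{lemma}\label{lem:gear}
Let $W$ be a graph in which all drifts of all trajectories are $0$, and let $h$ be a vertex of $W$. For an integer $L\geq2$, let $A$ be $K_{L+2}$ with one edge $hh'$ removed, and let $q$ be a third vertex of $A$. Then $R=A\vee_hW$ is ensnaring, and
\[\rho(R,q)>1\iff\rho(W,h)>L.\]
\end{lemma}

\begin{proof}
On a nontrivial trajectory of $A$, the pair $\{h,h'\}$ flips forever in one direction. Hence $\lambda(A,h)=\infty$. The reach of $W$ is finite because periods are bounded, so $R$ is ensnaring by Theorem~\ref{thm:wedge}.

A full turn in $A$ has $L+1$ steps. On a trivial trajectory, $q$ has range at most one step. On a nontrivial one, $q$ moves one step once in every $L$ flips, always in the same direction, and $h$ advances two steps in every two flips. A segment on which $q$ has range greater than $1$ must meet $L+2$ consecutive moves of $q$. From the first of these to the last, $h$ travels $L(L+1)$ steps, which is exactly $L$ turns.

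If $\rho(W,h)>L$, Lemma~\ref{lem:lift} applies to the segment spanned by $L+2$ complete moves of $q$, so $\rho(R,q)>1$. Conversely, suppose $\rho(R,q)>1$. By Lemma~\ref{lem:fiber}, on some trajectory of $W$ the bead $h$ covers an interval of length $L$ whose ends are sites of the trajectory of $A$. These are not sites of the trajectory of $W$, so $h$ goes beyond them, and $\rho(W,h)>L$.
\end{proof}

We reduce from the following NP-complete problem \cite{Lovasz}: given a set $X$ and a nonempty family $\mathcal F$ of $3$-element subsets of $X$, decide whether $X$ has a red--blue coloring in which no member of $\mathcal F$ is monochromatic. Call such a coloring \dfn{proper}. Our construction encodes an undirected flow problem with lower bounds, a type of problem whose hardness goes back to Itai \cite{Itai}.

Let $d_v$ be the number of triples containing $v\in X$, and let $d=\max d_v$. Form a multigraph whose \dfn{nodes} are a hub $h$, two \dfn{element nodes} $v,v'$ for each $v\in X$, and two nodes $C,C'$ for each $C\in\mathcal F$. A \dfn{hub link} joins $h$ to each element node. The \dfn{inner links} are
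\begin{itemize}
\item $vC$ and $v'C'$ whenever $v\in C$;
\item $CC'$ for each $C\in\mathcal F$;
\item $d-d_v$ parallel links $vv'$ for each $v\in X$.
\end{itemize}
Every element node has exactly $d$ inner links. Replace each link by a path of length $\ell=4d+8$, called a \dfn{wire}. The result is a connected bipartite graph $F$. Let $S$ consist of the midpoint of every wire and, on each inner wire, one neighbor of the midpoint. Put $W=F^S$.

All drifts in $W$ are $0$. Indeed, by Lemma~\ref{lem:bal}, the beads of $S$ can stay bounded only if the beads of $F$ stay on a bounded part of their trajectory.

\begin{proposition}\label{prop:sound}
If $\rho(W,h)>2d$, then $X$ has a proper coloring.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:leash}, $F$ has a segment on which $h$ has range greater than $2d$ and each bead of $S$ has range less than $1$. Trim it so that the coin starts and ends on $h$. Each bead moves in only one direction, opposite to that of its neighbors. The coin cannot turn back at a vertex of degree $2$, so its walk consists of complete traversals of wires. We make three observations.

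First, \emph{no wire is traversed in both directions}. Otherwise, two successive traversals of some wire have opposite directions. In the first, the midpoint bead moves from a site $p$, where its predecessor stays, to a site $p'$. In the second, it continues in the same direction from $p'$ to $p$. It thus makes a full turn, which is impossible for a bead of $S$.

Second, \emph{each inner wire is traversed at most twice}. The difference between the positions of its two beads in $S$ is monotone and changes by $1$ between successive collisions of those beads. Its total change is less than $2$.

Third, \emph{each hub wire is traversed at least $2d$ times}. For a neighbor $w$ of $h$, the difference $x_h-x_w$ is monotone and changes by more than $2d$. A collision occurs each time it passes an integer.

The coin enters and leaves each node equally often. So at an element node, the hub wire is used exactly $2d$ times, each inner wire is used exactly twice, and the inner wires are all outgoing or all incoming. Color $v\in X$ red in the first case and blue in the second. If a triple $C$ were monochromatic, the wire $CC'$ would have to be used six times. Hence the coloring is proper.
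\end{proof}

\begin{proposition}\label{prop:complete}
If $X$ has a proper coloring, then $\rho(W,h)>2d$.
\end{proposition}

\begin{proof}
We prescribe the walk of the coin, then the motion of the nodes, and finally the positions of the other beads.

Give $v'$ the color opposite to that of $v$. Direct inner links away from red nodes and toward blue nodes. Since the coloring is proper, each link $CC'$ can be directed so that $C$ and $C'$ both have in-degree and out-degree $2$. There are no directed cycles, so the inner links decompose into directed paths from red nodes to blue nodes. These paths are the edges of a $d$-regular bipartite multigraph, which splits into $d$ perfect matchings by K\H{o}nig's theorem. Each matching gives a \dfn{round}: for each of its paths in turn, go from $h$ to the red end, follow the path, and return to $h$. Use each matching twice. We get a closed walk with $2d$ rounds that uses each wire in one direction, each hub wire once per round, and each inner wire twice in total.

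Wires have even length, so we may let all nodes move in the positive direction. Fix $\delta>0$ with $(2d+1)(1-\delta)>2d$. Let $h$ move by about $1-\delta$ before the first round, between consecutive rounds, and after the last round. At every other visit of the coin to a node, let that node move by a tiny positive amount. Choose these amounts and the initial positions generically, so that all initial and stopping positions of nodes are distinct. Then $h$ travels more than $2d$ in total, and we have the following property.
\begin{itemize}
\item[$(*)$] A node travels less than a full turn before the first use of an incident wire, between successive uses of it, and after its last use.
\end{itemize}

Consider a wire $w_0,\ldots,w_\ell$ that is to be traversed $k\leq2d$ times from $w_0$ to $w_\ell$. We must choose the initial positions $p_1,\ldots,p_{\ell-1}$ of its interior beads. Each traversal moves each interior bead to the site of the next bead. After $j$ traversals, $w_i$ is therefore at $p_{i+j}$, provided $i\geq1$ and $i+j<\ell$. Make the following choices.
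\begin{itemize}
\item For $j\leq k$, let $p_j$ be the prescribed position of $w_0$ at the start of the $j$-th traversal.
\item Put $p_{k+1}$ off the arc that $w_0$ covers after the last traversal. Put $p_{\ell-1}$ off the arc that $w_\ell$ covers before the first. Both are possible by $(*)$.
\item On a hub wire with midpoint $w_m$, put $p_m,\ldots,p_{m+k}$ in a short arc, ordered in the direction in which $w_m$ moves.
\item On an inner wire with $w_m,w_{m+1}\in S$, let the successive gaps between $p_m,\ldots,p_{m+3}$ be $\frac14,\frac12,\frac34$, measured in the direction in which $w_m$ moves. Then $w_m$ travels $\frac14+\frac12$, and $w_{m+1}$ travels $\frac12+\frac14$.
\end{itemize}
Since $\ell=4d+8$, these choices concern disjoint sets of indices. Make all remaining choices so that the sites are distinct.

We check by induction that the actual motion is the prescribed one. Once the coin enters a wire, it runs to the other end. While a node moves, it can only hit the last interior bead of an incoming wire or the first interior bead of an outgoing wire. The former rests either at $p_{\ell-1}$ or where the node was at the previous use of that wire. By the choice of $p_{\ell-1}$ and by $(*)$, it is not hit. The latter rests at $p_{j+1}$ after $j$ uses. By $(*)$, it is first hit exactly at the next prescribed use, or never if $j=k$.

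We obtain a segment of $F$ on which $h$ has range greater than $2d$ and each bead of $S$ has range less than $1$. Now apply Corollary~\ref{cor:leash}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Form $R$ from $W$ as in Lemma~\ref{lem:gear} with $L=2d$, and let $G=T\vee_qR$. This connected graph can be constructed in polynomial time. Since $R$ is ensnaring, Theorems~\ref{thm:wedge} and~\ref{thm:T} show that $G$ is ensnaring if and only if $\rho(R,q)\leq1$. By Lemma~\ref{lem:gear}, this is equivalent to $\rho(W,h)\leq2d$. By Propositions~\ref{prop:sound} and~\ref{prop:complete}, that holds if and only if $X$ has no proper coloring.
\end{proof}

\section{Complements}\label{sec:compl}

For a graph $H$ with $m\leq n$ vertices, let $\compl_n(H)$ be the complement of the graph obtained by adding $n-m$ isolated vertices to $H$. We call the added vertices \dfn{spare}. A spare bead never joins the pair and always causes a flip. So when $n>m$, a nontrivial trajectory is contractible if and only if every vertex of $H$ makes zero net laps around the ring of cells.

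\subsection{Parity}
Conjecture~8.3 of \cite{DL} asserts that for $n>m$, the parity of $n$ determines whether $\compl_n(H)$ is ensnaring.

\begin{theorem}
Let $H$ have $m\geq2$ vertices, and let $n>m$. If $\compl_{n+2}(H)$ is ensnaring, then so is $\compl_n(H)$. The converse holds when $n\geq2m-3$. It fails when $H$ is $K_5$ with one edge removed and $n=6=2m-4$.
\end{theorem}

\begin{proof}
Two successive flips cancel. Inserting or deleting two neighboring spare cells therefore leaves the motion at the other cells unchanged. Insertion proves the first assertion. In $\compl_{n+2}(H)$, the non-spare cells divide the ring into $\max(m-2,1)$ gaps. If $n\geq2m-3$, two of the $n+2-m$ spare cells share a gap, and deletion proves the second assertion.

Let $H$ be $K_5$ minus an edge. Then $\compl_6(H)$ is a wedge of a triangle and a star, so it is ensnaring by Theorem~\ref{thm:wedge} and Lemma~\ref{lem:bal}. Let $v_1,\ldots,v_5$ be a Hamiltonian cycle of $H$. In $\compl_8(H)$, start with the pair $(v_2,v_1)$ facing the cells $v_3,*,v_4,*,v_5,*$, where $*$ denotes a spare bead. After a pivot and a flip, we see the same pattern with all indices increased by $1$ modulo $5$. The pair never bounces, so the trajectory is not contractible.
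\end{proof}

\subsection{Trees}
Conjecture~9.1 of \cite{DL} asserts that for a tree $H$ with $m$ vertices and an even $n>m$, the graph $\compl_n(H)$ is ensnaring if and only if $m$ is odd.

\begin{theorem}\label{thm:tree}
Let $H$ be the $9$-vertex tree with edges $ua$, $ub$, and $ug_i$, $g_ig_i'$ for $i\in\{0,1,2\}$. For every even $n\geq12$, the graph $\compl_n(H)$ is not ensnaring.
\end{theorem}

\begin{proof}
By the preceding theorem, we may take $n=12$. Number the four stations by $\ZZ/4\ZZ$, and let side $i$ lie between stations $i$ and $i+1$. For $i\in\{0,1,2\}$, put $g_i'$ and one spare bead in side $i$. Leave side $3$ empty.

The pair crosses each side with no net change of mode, unless it enters side $i$ with partner $g_i$. In that case, it exchanges $u$ for $g_i'$, flips through the other nine cells, and exchanges them back. Since nine is odd, exactly one of these two exchanges is a bounce, and the pair returns to the station it came from in the opposite mode. There it gives up $g_i$ and recovers its previous partner. Exactly one of the two visits to this station is a bounce. We obtain the following rule: \emph{if an exchange at a station would send $g_i$ into side $i$, then the pair skips that station and changes mode.}

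The table below follows one trajectory by this rule. Each row shows the state just after a bounce that is not part of a skip, so the mode is $\BB$. Station numbers in the first column are lifted to $\ZZ$. Between two rows, the pair skips a station, pivots repeatedly, skips another station, and bounces.
\[
\begin{array}{r|c|c|cccc}
\text{station}&\text{new direction}&\text{partner}&0&1&2&3\\\hline
1&-&g_1&g_0&b&g_2&a\\
-11&+&a&g_2&g_0&g_1&b\\
3&-&g_0&g_1&a&g_2&b\\
-4&+&a&g_2&g_0&b&g_1\\
10&-&g_2&a&g_1&b&g_0\\
-2&+&a&b&g_0&g_1&g_2\\
17&-&g_1&g_0&b&g_2&a
\end{array}
\]
The last row repeats the first, and $u$ has made four net laps. The trajectory is not contractible.
\end{proof}

\subsection{Orbit Sizes}
Refractive toric promotion $\Theta_G$ \cite{ADS,DL} acts on stone diagrams. In our language, a stone diagram is a placement of the beads on the $n$ vertices of a cycle, together with a moving bead and a direction. One application of $\Theta_G$ swaps the moving bead with the next bead and updates the moving bead and direction by the rules of Section~\ref{sec:prelim}. A pivot, a bounce, and a flip take $1$, $2$, and $3$ applications, respectively. The two positions occupied by the pair advance by one in a pivot or flip and stay fixed in a bounce. The following is \cite[Conjecture~9.2]{DL}.

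\begin{theorem}
Let $P_m$ be a path with an odd number $m\geq3$ of vertices, let $n>m$ be even, and let $G=\compl_n(P_m)$. Every orbit of $\Theta_G$ has size $6$ or $6(mn-n-3m+4)$.
\end{theorem}

\begin{proof}
A trivial trajectory alternates two adjacent transpositions and gives an orbit of size $6$. On a nontrivial trajectory, the pair is an edge of $P_m$. Call a pivot or bounce an \dfn{exchange}. The bead dropped in an exchange lies directly behind the pair, so it is the last one that the pair can meet. The pair therefore slides from one end of $P_m$ to the other and back. In one such round, the exchanges occur at cells
\[c_1,c_2,\ldots,c_{m-2},c_{m-2},\ldots,c_2,c_1,\]
where $c_1,\ldots,c_{m-2}\in\ZZ/(n-2)\ZZ$ are distinct. At the end of the round, every cell has its original content.

Give an exchange the value $\beta=0$ if it is a pivot and $\beta=1$ if it is a bounce. Just after it, the front is the newly collected bead exactly when $\beta=1$. The next exchange is a pivot exactly when the bead it retains arrives as the front. Since $n-2$ is even, the number of flips between distinct cells $c$ and $c'$ is congruent to $c'-c-1$ modulo $2$ in either direction. The newly collected bead is the one retained, so
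\[\beta'\equiv\beta+c'-c\pmod 2.\]
Between two successive exchanges at the same cell, there are $n-3$ flips, and the newly collected bead is dropped. In that case $\beta'\equiv\beta+1$.

It follows that the two visits to each $c_j$ in a round have different values of $\beta$, and that these values repeat in the next round. Each round thus has $m-2$ pivots and $m-2$ bounces. As $m-2$ is odd, all directions are reversed from one round to the next.

Over two rounds, each passage $c_j\to c_{j+1}$ is made once in each direction around the ring. If $\delta$ is the distance from $c_j$ to $c_{j+1}$ in the positive direction, these two passages have net displacement $2\delta-(n-2)$ and contain $n-4$ flips. The two passages $c_{j+1}\to c_j$ have the opposite net displacement and also contain $n-4$ flips. The four passages from a cell to itself cancel in pairs and contain $n-3$ flips each. So the stone diagram recurs after two rounds. It cannot recur sooner, because the sequence of exchanged beads has least period one round, and one round reverses the direction. The orbit size is
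\[2(m-2)+2\cdot2(m-2)+3\bigl(2(m-3)(n-4)+4(n-3)\bigr)=6(mn-n-3m+4).\qedhere\]
\end{proof}

\section{Future Directions}\label{sec:future}

\subsection{Ensnaring Graphs}
One can decide whether a graph is ensnaring in polynomial space by following each orbit of $\Theta_G$ in turn. We have not closed the gap between this bound and Theorem~\ref{thm:hard}. Is the problem PSPACE-complete? Also, Theorem~\ref{thm:tree} refutes only the ``if'' direction of the conjecture on trees. We have not decided the other direction.

\subsection{Reflections and Refractions}
Theorem~\ref{thm:expel} falls short of the full characterization of expelling materialized graphs asked for in \cite{DL}. The missing case is that of an unbalanced block that has a reflection edge and is not a cycle. Can expelling materialized graphs be recognized in polynomial time?

\end{document}
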